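\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the Euler--Lagrange characterisation\\ for variable-growth total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
G\'orny, {\L}asica and Matsoukas characterised the $L^2$-subdifferential of the total variation with Musielak--Orlicz growth through equality in a Young inequality for an Anzellotti-type pairing. We give a short, self-contained proof of their theorem. It rests on an elementary form of Young's inequality in which the integrand and its conjugate are evaluated at two different points. A single mollification argument then yields the pairing, its bound and the Gauss--Green formula. No theory of Musielak--Orlicz spaces is used. As a by-product, we show that the assumption on the conjugate integrand can be dropped.
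\end{abstract}

\section{Introduction}

The Rudin--Osher--Fatemi model \cite{ROF} removes noise from an image $f\in L^2(\Omega)$ by penalising the total variation. It keeps edges sharp, but tends to turn gradual transitions into staircases. To reduce this effect, one can let the penalty grow linearly in some parts of the image and faster in others, as in the variable exponent and double-phase models, see \cite{CLR,HH21}. Eleuteri, Harjulehto and H\"ast\"o \cite{EHH} treated such penalties in a unified way by means of the functional
\[
\TV_\varphi(v):=\sup\left\{\int_\Omega v\Div\zeta-\varphi^*(x,|\zeta|)\,\dd x\ \bigg|\ \zeta\in C^1_c(\Omega)^n\right\}.
\]
Here $\Omega\subset\R^n$ is a bounded Lipschitz domain, $\varphi(x,\cdot)$ is convex and $\varphi^*(x,\cdot)$ is its conjugate. Let $\cE_\varphi$ be the restriction of $\TV_\varphi$ to $L^2(\Omega)$. For $\lambda>0$, a function $u$ minimises $\lambda\cE_\varphi+\frac12\|\cdot-f\|_{L^2}^2$ exactly when $f-u\in\lambda\,\partial\cE_\varphi(u)$. Writing down the Euler--Lagrange equation therefore means describing $\partial\cE_\varphi$.

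For the classical total variation, and for other functionals of linear growth, such descriptions are based on the pairing $(\xi,Dv)$ of Anzellotti \cite{Anzellotti}; see \cite{ABCM,ACM,GM,Moll}. For uniformly superlinear integrands, Clason and Unterberger \cite{CU} recently derived optimality conditions by Fenchel duality, with the boundary condition tested against all functions of finite energy. The case of variable, possibly linear, growth is due to G\'orny, {\L}asica and Matsoukas \cite[Theorem 3.13]{GLM}. They proved that $w\in\partial\cE_\varphi(v)$ if and only if $w=-\Div\xi$ for a field $\xi$ with zero normal trace such that
\[
(\xi,Dv)=\varphi(|Dv|)+\varphi^*(\cdot,|\xi|)\,\cL^n\quad\text{as measures}.
\]
Their proof builds on the representation formula and the smooth approximation theorem of \cite[Theorem 6.4 and Proposition 7.1]{EHH}. It also uses Juusti's extension theory \cite{Juusti} to reach the boundary, the Poincar\'e inequality in Musielak--Orlicz spaces and the chain rule in $BV$ to define the pairing, and a continuity lemma for the pairing to obtain the Gauss--Green formula.

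The purpose of this paper is to prove the same theorem without any of these tools. We start from the inequality
\[
\frac{st}{1+\delta}\le a+b+\delta|x-y|^n\,ab,\qquad a=\varphi(x,t)+\delta,\quad b=\varphi^*(y,s)+\delta,
\]
which holds for nearby points $x,y$ and \emph{all} $s,t\ge0$, and follows from the hypotheses by a rescaling. The factor $|x-y|^n$ cancels the height of a mollifier, so the product term is harmless after averaging. The result is a sharp bound for the integral of $|\xi|$ against the mollification of $|Dv|$. That mollification controls the derivatives of the mollified function $v_\eps$ with respect to both the space variable and $\eps$. The derivative in $\eps$ shows that the pairing is well defined, and the gradient gives the remaining properties.

Several ingredients are borrowed. Using a continuity condition below the level $|x-y|^{-n}$ and convexity above it is the mechanism of the generalised Jensen inequalities in \cite[Section 4.3]{HH} and \cite[Theorem 3.3]{EHH}, although we have not seen it in the pointwise form above. Mollifying with a kernel shifted into the domain is classical. Lemma~\ref{lem:repr} reproves the representation formula of \cite{EHH} on $L^2(\Omega)$. Its lower bound is a standard argument for convex functionals of measures, cf.\ \cite{BV}, with a truncation that also appears in \cite{EHH}. Lemma~\ref{lem:field} and the final assembly of the theorem condense the duality argument of \cite{GLM}.

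Section~\ref{sec:prelim} fixes the notation and the assumptions, and Section~\ref{sec:results} contains the whole proof. In Section~\ref{sec:particular}, which is not needed for that proof, we remove the assumption on $\varphi^*$ and discuss the two model integrands.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\varphi\colon\Omega\times[0,\infty)\to[0,\infty)$ is continuous, and $\varphi(x,\cdot)$ is convex with $\varphi(x,0)=0$. We write
\[
\varphi^*(x,s):=\sup_{t\ge0}\,\big(st-\varphi(x,t)\big),\qquad
\varphi'_\infty(x):=\lim_{t\to\infty}\frac{\varphi(x,t)}{t}=\sup_{t>0}\frac{\varphi(x,t)}{t}.
\]
Both functions are lower semicontinuous with values in $[0,\infty]$, and $\varphi^*(x,\cdot)$ is convex, non-decreasing and zero at $0$. By a modulus of continuity we mean a non-decreasing function $\omega$ with $\omega(r)\to0$ as $r\to0^+$. The following conditions are taken from \cite{EHH,HH}.

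\begin{defn}
For $\phi\colon\Omega\times[0,\infty)\to[0,\infty]$, we consider these conditions.
\begin{itemize}
\item[(A0)] For some $\beta\in(0,1]$, we have $\phi(x,\beta)\le1\le\phi(x,1/\beta)$ for all $x\in\Omega$.
\item[(aDec)] For some $q>1$ and $L\ge1$, we have $\phi(x,t)/t^q\le L\,\phi(x,s)/s^q$ for all $x\in\Omega$ and $0<s\le t$.
\item[(VA1)] To each $K>0$ there corresponds a modulus of continuity $\omega$ such that, for all $x,y\in\Omega$,
\begin{equation}\label{eq:VA1}
\phi(y,t)\le\frac{K}{|x-y|^n}\quad\Longrightarrow\quad
\phi\Big(x,\frac{t}{1+\omega(|x-y|)}\Big)\le\phi(y,t)+\omega(|x-y|).
\end{equation}
\end{itemize}
\end{defn}

We always assume that $\varphi$ satisfies (A0) and (aDec). In Section~\ref{sec:results} we also assume that $\varphi^*$ satisfies (VA1). These are the hypotheses of \cite[Theorem 3.13]{GLM}, except that we omit the condition (RVA1) imposed there on $\varphi$.

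Convexity, (A0) and (aDec) give $\beta t-1\le\varphi(x,t)\le1+Ct^q$, where we may take $q\ge2$. Passing to conjugates, we obtain
\begin{equation}\label{eq:growth}
\varphi^*(x,\beta)\le1,\qquad\varphi^*(x,s)\ge c\,s^p-1
\end{equation}
with $c>0$ and $p=q/(q-1)\in(1,2]$.

For $v\in BV(\Omega)$ we use the Lebesgue decomposition $Dv=\nabla v\,\cL^n+D^sv$, see \cite{AFP}, and the Borel measure
\[
\varphi(|Dv|):=\varphi(\cdot,|\nabla v|)\,\cL^n+\varphi'_\infty\,|D^sv|.
\]
The relevant classes of functions and vector fields are
\begin{align*}
D_\varphi&:=\big\{v\in BV(\Omega)\cap L^2(\Omega)\ \big|\ \varphi(|Dv|)(\Omega)<\infty\big\},\\
X_{\varphi^*,2}&:=\Big\{\xi\in L^1(\Omega)^n\ \Big|\ \int_\Omega\varphi^*(x,|\xi|)\,\dd x<\infty,\ \Div\xi\in L^2(\Omega)\Big\}.
\end{align*}
Lemma~\ref{lem:repr} will show that $D_\varphi$ is the domain of $\cE_\varphi$. By \eqref{eq:growth}, $X_{\varphi^*,2}\subset L^p(\Omega)^n$. For $\xi\in X_{\varphi^*,2}$, the condition $\xi\cdot\nu=0$ means that
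\begin{equation}\label{eq:trace}
\int_\Omega u\Div\xi+\xi\cdot\nabla u\,\dd x=0
\end{equation}
for all $u\in C^1(\overline\Omega)$. Since $C^1(\overline\Omega)$ is dense in $W^{1,q}(\Omega)$, this is the vanishing of the weak normal trace used in \cite{GLM}.

Finally, let $\rho\in C_c^\infty(B_1(0))$ be non-negative with integral $1$, and put $\rho_\eps(z)=\eps^{-n}\rho(z/\eps)$. For a finite measure $\eta$ on $\Omega$ we set
\[
M_\eps\eta(y):=\int_\Omega\rho_\eps(x-y)\,\dd\eta(x),\qquad y\in\R^n,
\]
and we identify a function $u$ with the measure $u\,\cL^n$. If $\eta\ge0$ and $\psi$ is bounded and continuous on $\Omega$, then
\begin{equation}\label{eq:M}
\eps^nM_\eps\eta\le\|\rho\|_\infty\,\eta(\Omega),\qquad
\lim_{\eps\to0}\int_\Omega\psi\,M_\eps\eta\,\dd y=\int_\Omega\psi\,\dd\eta,
\end{equation}
the latter by Fubini's theorem and dominated convergence.

We call an open ball $B$ \emph{admissible} if $\rho$ can be chosen so that, for some $\eps_0>0$,
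\begin{equation}\label{eq:cone}
y+\eps\supp\rho\subset\Omega\qquad\text{for all }y\in\Omega\cap B\text{ and }0<\eps<\eps_0.
\end{equation}
Each point of $\overline\Omega$ is the centre of an admissible ball. This is clear for interior points. Near a boundary point, $\Omega$ is in suitable coordinates the region above the graph of a function with some Lipschitz constant $L_0$, and we take $\supp\rho\subset\{z_n>L_0|z'|\}$. Hence finitely many admissible balls cover $\overline\Omega$.

\section{Results}\label{sec:results}

We first prove the two-point Young inequality and its averaged form, and use them to construct the pairing. Two lemmata on convex duality then lead to the characterisation of $\partial\cE_\varphi$. For $v\in D_\varphi$ and $\xi\in X_{\varphi^*,2}$, we denote by $\mu_{v,\xi}$ the finite measure on $\Omega$ given by
\[
\mu_{v,\xi}:=\varphi(|Dv|)+\varphi^*(\cdot,|\xi|)\,\cL^n.
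\]

\subsection{Preliminary lemmata}

\begin{lem}[Two-point Young inequality]\label{lem:young}
For every $\delta\in(0,1)$ there is $r>0$ with the following property. Let $x,y\in\Omega$ with $|x-y|\le r$, let $s,t\ge0$, and suppose that $a:=\varphi(x,t)+\delta$ and $b:=\varphi^*(y,s)+\delta$ are finite. Then
\begin{align}
\frac{st}{1+\delta}&\le\big(1+\delta|x-y|^nb\big)\,a+b,\label{eq:young}\\
\frac{s}{1+\delta}&\le\big(1+\delta|x-y|^nb\big)\,\varphi'_\infty(x).\label{eq:young_rec}
\end{align}
\end{lem}

\begin{proof}
Take $\omega$ from (VA1) for $\varphi^*$ with $K=1/\delta$, and choose $r$ with $\omega(r)\le\delta$. Put $\ell:=1+\delta|x-y|^nb$. By convexity,
\[
\varphi^*(y,s/\ell)\le b/\ell\le K|x-y|^{-n},
\]
so \eqref{eq:VA1} applies to $s/\ell$. Together with the usual Young inequality at the point $x$, it gives
\[
\frac{st}{(1+\delta)\ell}\le\varphi(x,t)+\varphi^*\Big(x,\frac{s}{(1+\delta)\ell}\Big)\le\varphi(x,t)+\frac b\ell+\delta=a+\frac b\ell.
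\]
Multiplying by $\ell$ yields \eqref{eq:young}. To get \eqref{eq:young_rec}, divide \eqref{eq:young} by $t$ and let $t\to\infty$.
\end{proof}

\begin{lem}\label{lem:average}
Let $v\in D_\varphi$ and $\xi\in X_{\varphi^*,2}$, and let $\psi\ge0$ be bounded and continuous on $\Omega$. Then
\[
\limsup_{\eps\to0}\int_\Omega\psi\,|\xi|\,M_\eps|Dv|\,\dd y\le\int_\Omega\psi\,\dd\mu_{v,\xi}.
\]
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$, and let $\eps\le r$ with $r$ as in Lemma~\ref{lem:young}. Put
\[
\alpha:=\varphi(|Dv|)+\delta\cL^n,\qquad b(y):=\varphi^*(y,|\xi(y)|)+\delta,
\]
and fix $y\in\Omega$ with $b(y)<\infty$. Take $s=|\xi(y)|$. We apply \eqref{eq:young} with $t=|\nabla v(x)|$ to the absolutely continuous part of $|Dv|$, and \eqref{eq:young_rec} to the singular part. This gives
\[
\frac{|\xi(y)|}{1+\delta}\,|Dv|\le\big(1+\delta\eps^nb(y)\big)\,\alpha+b(y)\,\cL^n\qquad\text{as measures on }\Omega\cap B_\eps(y).
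\]
We integrate $\rho_\eps(\cdot-y)$ against both sides. By \eqref{eq:M}, $\eps^nM_\eps\alpha$ is bounded by a constant $C$ independent of $\eps$ and $\delta$. Hence
\[
\frac{|\xi(y)|}{1+\delta}\,M_\eps|Dv|(y)\le M_\eps\alpha(y)+(1+C\delta)\,b(y).
\]
Now multiply by $\psi(y)$ and integrate over $\Omega$. Let $\eps\to0$ using \eqref{eq:M}, and then let $\delta\to0$.
\end{proof}

\subsection{The Anzellotti pairing}

\begin{prop}\label{prop:pairing}
Let $v\in D_\varphi$ and $\xi\in X_{\varphi^*,2}$. Then $v\xi\in L^1(\Omega)^n$, and the distribution
\begin{equation}\label{eq:pairing}
\langle(\xi,Dv),\psi\rangle:=-\int_\Omega v\,(\psi\Div\xi+\xi\cdot\nabla\psi)\,\dd x,\qquad\psi\in C^1_c(\Omega),
\end{equation}
is a finite Radon measure with $|(\xi,Dv)|\le\mu_{v,\xi}$. If $\xi\cdot\nu=0$, then
\begin{equation}\label{eq:GG}
-\int_\Omega v\Div\xi\,\dd x=(\xi,Dv)(\Omega)\le\varphi(|Dv|)(\Omega)+\int_\Omega\varphi^*(x,|\xi|)\,\dd x.
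\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $B$ be an admissible ball with kernel $\rho$, and put $U:=\Omega\cap B$ and $v_\eps:=M_\eps v\in C_c^\infty(\R^n)$. Then $v_\eps\to v$ in $L^2(\Omega)$ and almost everywhere. For $y\in U$ and $\eps<\eps_0$, the function $\rho_\eps(\cdot-y)$ has compact support in $\Omega$ by \eqref{eq:cone}. Since $\partial_\eps\rho_\eps(z)=-\Div\big(\rho_\eps(z)\,z/\eps\big)$, integration by parts gives
\[
\nabla v_\eps(y)=\int_\Omega\rho_\eps(x-y)\,\dd Dv(x),\qquad
\partial_\eps v_\eps(y)=\int_\Omega\rho_\eps(x-y)\,\frac{x-y}{\eps}\cdot\dd Dv(x).
\]
Consequently,
\begin{equation}\label{eq:both}
|\nabla v_\eps|\le M_\eps|Dv|\quad\text{and}\quad|\partial_\eps v_\eps|\le M_\eps|Dv|\qquad\text{in }U.
\end{equation}
The second bound and Lemma~\ref{lem:average} with $\psi=1$ show that
\[
\int_U|\xi|\,|v-v_\eps|\,\dd y\le\int_0^\eps\int_U|\xi|\,M_\tau|Dv|\,\dd y\,\dd\tau=O(\eps)\qquad\text{as }\eps\to0.
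\]
Each $v_\eps$ is bounded, so $v\xi\in L^1(U)^n$ and $v_\eps\xi\to v\xi$ in $L^1(U)^n$. A finite covering gives $v\xi\in L^1(\Omega)^n$.

\medskip\noindent
\textbf{Step 2.} Let $\cT:=C^1(\overline\Omega)$ if $\xi\cdot\nu=0$, and $\cT:=C^1_c(\Omega)$ otherwise. In both cases \eqref{eq:trace} holds for all $u\in\cT$. For $\psi\in\cT$, denote the right-hand side of \eqref{eq:pairing} by $\Lambda(\psi)$. Suppose first that $\psi$ is supported in an admissible ball $B$. By Step~1 and \eqref{eq:trace} with $u=\psi v_\eps$,
\[
\Lambda(\psi)=-\lim_{\eps\to0}\int_Uv_\eps\,(\psi\Div\xi+\xi\cdot\nabla\psi)\,\dd y=\lim_{\eps\to0}\int_U\psi\,\xi\cdot\nabla v_\eps\,\dd y.
\]
The first bound in \eqref{eq:both} and Lemma~\ref{lem:average} now yield
\begin{equation}\label{eq:Lambda}
|\Lambda(\psi)|\le\int_\Omega|\psi|\,\dd\mu_{v,\xi}.
\end{equation}
Summing over a non-negative smooth partition of unity on $\overline\Omega$, subordinate to admissible balls, we obtain \eqref{eq:Lambda} for every $\psi\in\cT$.

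By the Hahn--Banach theorem, $\Lambda$ extends to a functional of norm at most $1$ on $L^1(\mu_{v,\xi})$. Thus there is a Borel function $h$ with $|h|\le1$ such that $\Lambda(\psi)=\int_\Omega\psi h\,\dd\mu_{v,\xi}$ for all $\psi\in\cT$. Taking $\psi\in C_c^1(\Omega)$, we find $(\xi,Dv)=h\,\mu_{v,\xi}$. If $\xi\cdot\nu=0$, we may also take $\psi=1$, which gives \eqref{eq:GG}.
\end{proof}

\subsection{Convex duality}

\begin{lem}\label{lem:repr}
The domain of $\cE_\varphi$ is $D_\varphi$, and $\cE_\varphi(v)=\varphi(|Dv|)(\Omega)$ for $v\in D_\varphi$.
\end{lem}

\begin{proof}
For $v\in D_\varphi$, the inequality $\cE_\varphi(v)\le\varphi(|Dv|)(\Omega)$ is \eqref{eq:GG} applied to the fields in $C_c^1(\Omega)^n\cap X_{\varphi^*,2}$.

Conversely, let $\cE_\varphi(v)<\infty$. Testing with fields bounded by $\beta$ and using \eqref{eq:growth}, we see that $v\in BV(\Omega)$. Therefore $\cE_\varphi(v)$ is the supremum over $\zeta\in C_c^1(\Omega)^n$ of
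\[
J(\zeta):=\int_\Omega\zeta\cdot\dd Dv-\int_\Omega\varphi^*(x,|\zeta|)\,\dd x.
\]
For integers $k\ge1/\beta$ put $m_k:=\varphi(\cdot,k)/k$. These functions are bounded and continuous, and $\beta\le m_k\uparrow\varphi'_\infty$. If $s\le m_k(x)$, then $st\le\varphi(x,t)$ for $t\ge k$, so only $t\in[0,k]$ matter in the supremum defining $\varphi^*(x,s)$. Hence $\varphi^*(x,\cdot)$ is $k$-Lipschitz on $[0,m_k(x)]$.

It follows that $J$ is continuous, in the norm of $L^1(\cL^n+|Dv|)$, on the set of Borel fields with $|\zeta|\le m_k$. The $C_c^1$ fields in this set are dense in it: approximate by a field in $C_c(\Omega)^n$, project it pointwise onto the ball of radius $m_k(x)$, multiply by a constant slightly below $1$, and mollify. Thus $J(\zeta)\le\cE_\varphi(v)$ for every Borel field with $|\zeta|\le m_k$.

Write $Dv=\sigma|Dv|$ with $|\sigma|=1$, and let $D^sv$ be concentrated on a Lebesgue-null Borel set $N$. Let $s(x)$ be the right derivative of $\varphi(x,\cdot)$ at $|\nabla v(x)|$. Then
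\[
s\,|\nabla v|-\varphi^*(x,s)=\varphi(x,|\nabla v|),\qquad s\le\varphi'_\infty,
\]
and so $\theta_k:=\min\{1,m_k/s\}\uparrow1$, where $\theta_k=1$ if $s=0$. Take $\zeta=\theta_ks\,\sigma$ outside $N$ and $\zeta=m_k\sigma$ on $N$. Since $\varphi^*(x,\theta_ks)\le\theta_k\varphi^*(x,s)$,
\[
\cE_\varphi(v)\ge J(\zeta)\ge\int_\Omega\theta_k\,\varphi(x,|\nabla v|)\,\dd x+\int_\Omega m_k\,\dd|D^sv|.
\]
By monotone convergence, the right-hand side tends to $\varphi(|Dv|)(\Omega)$.
\end{proof}

Recall the Fenchel--Moreau theorem \cite[Chapter I]{ET}: if $G\colon L^2(\Omega)\to[0,\infty]$ is convex and not identically $\infty$, then its biconjugate $G^{**}$ is its lower semicontinuous envelope.

\begin{lem}\label{lem:field}
If $w\in L^2(\Omega)$ and $\cE_\varphi^*(w)<\infty$, then there is $\xi\in X_{\varphi^*,2}$ with $\Div\xi=w$, $\xi\cdot\nu=0$ and $\int_\Omega\varphi^*(x,|\xi|)\,\dd x\le\cE_\varphi^*(w)$.
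\end{lem}

\begin{proof}
Put $I(\zeta):=\int_\Omega\varphi^*(x,|\zeta|)\,\dd x$. By its definition, $\cE_\varphi$ is the conjugate of the convex functional
\[
G(z):=\inf\big\{I(\zeta)\ \big|\ \zeta\in C_c^1(\Omega)^n,\ \Div\zeta=z\big\}.
\]
Thus $\cE_\varphi^*=G^{**}$, and there are $\zeta_j\in C^1_c(\Omega)^n$ with $\Div\zeta_j\to w$ in $L^2(\Omega)$ and $I(\zeta_j)\to\cE^*_\varphi(w)$. By \eqref{eq:growth}, a subsequence converges weakly in $L^p(\Omega)^n$ to some $\xi$. The functional $I$ is convex and, by Fatou's lemma, lower semicontinuous on $L^p(\Omega)^n$. It is therefore weakly lower semicontinuous, so $I(\xi)\le\cE^*_\varphi(w)$. Each $\zeta_j$ satisfies \eqref{eq:trace} for all $u\in C^1(\overline\Omega)$. In the limit we get $\Div\xi=w$ and $\xi\cdot\nu=0$.
\end{proof}

\subsection{Local characterisation}

We can now prove the theorem of G\'orny, {\L}asica and Matsoukas.

\begin{thm}\label{thm:main}
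Let $\varphi$ be as in Section~\ref{sec:prelim}, satisfying {\rm(A0)} and {\rm(aDec)}, and let $\varphi^*$ satisfy {\rm(VA1)}. For $v,w\in L^2(\Omega)$, the following are equivalent:
\begin{itemize}
\item[(a)] $w\in\partial\cE_\varphi(v)$;
\item[(b)] $v\in BV(\Omega)$, and some $\xi\in X_{\varphi^*,2}$ satisfies $\Div\xi=w$, $\xi\cdot\nu=0$ and
\[
\int_\Omega vw\,\dd x=\varphi(|Dv|)(\Omega)+\int_\Omega\varphi^*(x,|\xi|)\,\dd x;
\]
\item[(c)] $v\in BV(\Omega)$, and some $\overline\xi\in X_{\varphi^*,2}$ satisfies $-\Div\overline\xi=w$, $\overline\xi\cdot\nu=0$ and
\[
(\overline\xi,Dv)(\Omega)=\varphi(|Dv|)(\Omega)+\int_\Omega\varphi^*(x,|\overline\xi|)\,\dd x;
\]
\item[(d)] $v\in BV(\Omega)$, and some $\overline\xi\in X_{\varphi^*,2}$ satisfies $-\Div\overline\xi=w$, $\overline\xi\cdot\nu=0$ and
\[
(\overline\xi,Dv)=\varphi(|Dv|)+\varphi^*(\cdot,|\overline\xi|)\,\cL^n\quad\text{as measures}.
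\]
\end{itemize}
\end{thm}

As in \cite{GLM}, the pairing in (c) and (d) is understood to be a finite measure.\footnote{The statement in \cite[Theorem 3.13]{GLM} contains the inclusion $X_{\varphi^*,2}\subset L^2(\Omega)^n$. We read this as a misprint for the inclusion in $L^1(\Omega)^n$ written in \cite[Theorem 3.9]{GLM}. It is not used there, and it fails for $\varphi(x,t)=t^q$ with $q>2$ and $n\ge2$.}

\begin{proof}
Each of the four conditions forces $v\in D_\varphi$; for (a) this follows from Lemma~\ref{lem:repr}. So we assume $v\in D_\varphi$, and then $\cE_\varphi(v)=\varphi(|Dv|)(\Omega)$. If $\xi\in X_{\varphi^*,2}$ satisfies $\Div\xi=w$ and $\xi\cdot\nu=0$, then \eqref{eq:GG} for $-\xi$ and Lemma~\ref{lem:repr} give
\begin{equation}\label{eq:weak}
\int_\Omega uw\,\dd x\le\cE_\varphi(u)+\int_\Omega\varphi^*(x,|\xi|)\,\dd x\qquad\text{for all }u\in L^2(\Omega).
\end{equation}

If (a) holds, then $\cE_\varphi^*(w)=\int_\Omega vw\,\dd x-\cE_\varphi(v)$. The field from Lemma~\ref{lem:field} therefore satisfies the reverse of \eqref{eq:weak} at $u=v$, which proves (b). If (b) holds, subtracting its identity from \eqref{eq:weak} gives $\int_\Omega(u-v)w\,\dd x\le\cE_\varphi(u)-\cE_\varphi(v)$ for all $u$, which is (a).

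Conditions (b) and (c) are equivalent by the equality in \eqref{eq:GG}, with $\overline\xi=-\xi$. Finally, the measure $\mu_{v,\overline\xi}-(\overline\xi,Dv)$ is non-negative by Proposition~\ref{prop:pairing}. It vanishes if and only if its total mass is zero, so (c) and (d) are equivalent.
\end{proof}

\begin{remark}
Taking $w=(f-u)/\lambda$ gives the Euler--Lagrange equation of the denoising problem. A function $u\in D_\varphi$ is the minimiser if and only if $u-f=\lambda\Div\xi$ for some $\xi\in X_{\varphi^*,2}$ with $\xi\cdot\nu=0$ and $(\xi,Du)=\mu_{u,\xi}$.
\end{remark}

\section{Particular choices of $\varphi$}\label{sec:particular}

In examples it is easier to check conditions on $\varphi$ than on $\varphi^*$. The remaining hypothesis of \cite{GLM}, introduced in \cite[Definition 3.1]{EHH}, is of this kind. One says that $\varphi$ satisfies (RVA1) if, for every $K>0$, the following two statements hold.
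\begin{itemize}
\item[(i)] There is $\gamma\in(0,1]$ such that $\varphi(x,\gamma t)\le\varphi(y,t)+1$ whenever $\varphi(y,t)\le K|x-y|^{-n}$.
\item[(ii)] There is a modulus of continuity $\omega$ such that \eqref{eq:VA1} holds for $\varphi$ whenever at least one of $\varphi'_\infty(x)$, $\varphi'_\infty(y)$ is finite.
\end{itemize}
This condition can take the place of the assumption on $\varphi^*$.

\begin{prop}\label{prop:RVA1}
Theorem~\ref{thm:main} remains true if {\rm(VA1)} for $\varphi^*$ is replaced by {\rm(RVA1)} for $\varphi$.
\end{prop}

\begin{proof}
The condition (VA1) entered only through Lemma~\ref{lem:average}, so it suffices to reprove that lemma. The right-hand side of \eqref{eq:young} is symmetric in $a$ and $b$. We may therefore repeat the proof of Lemma~\ref{lem:young} with the roles of $\varphi$ and $\varphi^*$ exchanged, dividing $t$ by $\ell=1+\delta|x-y|^na$. Using (ii), we obtain \eqref{eq:young} and \eqref{eq:young_rec} whenever $\varphi'_\infty(x)<\infty$. Using (i) with $K=1$, and with $1$ in place of $\delta$, we obtain for all $x,y\in\Omega$
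\begin{equation}\label{eq:rough}
\gamma\,|\nabla v(x)|\,|\xi(y)|\le a_1(x)+b_1(y)+|x-y|^na_1(x)\,b_1(y),
\end{equation}
where $a_1:=\varphi(\cdot,|\nabla v|)+1$ and $b_1:=\varphi^*(\cdot,|\xi|)+1$ belong to $L^1(\Omega)$.

Let $F\subset\Omega$ be a compact set on which $|\nabla v|$ is bounded. By uniform continuity, $\varphi(y,t)\le\varphi(x,t)+\delta$ for $x\in F$, $t=|\nabla v(x)|$ and $|x-y|$ small. Young's inequality at $y$ then gives \eqref{eq:young} for these $x$ and $t$ as well. Put $A:=\{\varphi'_\infty=\infty\}\setminus F$. Since $v\in D_\varphi$, the measure $|D^sv|$ vanishes on $\{\varphi'_\infty=\infty\}$. Hence the proof of Lemma~\ref{lem:average} applies to the restriction of $|Dv|$ to $\Omega\setminus A$, and the remaining part of $|Dv|$ is $\chi_A|\nabla v|\,\cL^n$. For this part, \eqref{eq:rough} gives
\[
\gamma\int_\Omega|\xi|\,M_\eps(\chi_A|\nabla v|)\,\dd y\le\big(1+\|\rho\|_\infty\|b_1\|_{L^1}\big)\int_Aa_1\,\dd x+\int_A\rho_\eps*b_1\,\dd x,
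\]
where $b_1$ is extended by zero. The last term tends to $\int_Ab_1\,\dd x$ as $\eps\to0$. We can choose $F$ so that $\cL^n(\Omega\setminus F)$, and hence $\cL^n(A)$, is as small as we wish. The contribution of $A$ is then arbitrarily small, and the lemma follows.
\end{proof}

\begin{remark}
Proposition~\ref{prop:RVA1} covers the two model integrands on every bounded Lipschitz domain.

The variable exponent integrand $\varphi(x,t)=t^{p(x)}$, with $p\ge1$ bounded, satisfies (RVA1) if $p$ is log-H\"older continuous and $(p(x)-1)\log|x-y|\to0$ as $|x-y|\to0$, uniformly in $y\in\{p=1\}$; see \cite[Proposition 3.2]{EHH}. Under these conditions, the characterisation was obtained in \cite[Section 4]{GLM} for rectangular domains.

The double-phase integrand $\varphi(x,t)=t+\kappa(x)t^q$, with $q>1$ and $\kappa\ge0$ bounded and continuous, satisfies (RVA1) if $\kappa(y)\le C(\kappa(x)+|x-y|^{n(q-1)})$ for all $x,y\in\Omega$ and $\kappa(x)=o(|x-y|^{n(q-1)})$ uniformly in $y\in\{\kappa=0\}$; see \cite[Proposition 4.2]{GLM}.
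\end{remark}

\end{document}
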